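\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Ql}{\overline{\mathbf{Q}}_\ell}
\newcommand{\Rw}{R_{\mathrm{wild}}}
\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
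\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Conductors modulo $n$ determine\\ the characteristic cycle modulo $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near any point, the characteristic cycle of a constructible complex is an integral linear function of ranks and of Swan conductors along finitely many curves. Hence a congruence between conductors, to any modulus, gives the same congruence between characteristic cycles.
\end{abstract}

Let $X$ be a smooth scheme over a perfect field $k$ of characteristic $p>0$. Building on the work of Beilinson \cite{Be}, Saito \cite{Sa} attached to a constructible complex $\mf$ on $X$ a cycle $CC\mf$ on $T^*X$ with integer coefficients. Saito and Yatagawa \cite[Theorem 0.1]{SY} proved that this cycle depends only on the wild ramification of $\mf$.

We prove that the dependence is integral, so that equalities may be replaced by congruences. Let $x$ be a point of $X$ with values in an algebraically closed field $\Omega$. A \emph{curve through $x$} is a $k$-morphism $g\colon C\to X$, possibly constant, from a smooth connected curve over $\Omega$, together with a point $v\in C(\Omega)$ mapping to $x$. Ranks and Swan conductors of complexes are alternating sums, and the rank on a curve is taken at the generic point.

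\begin{thm}\label{main}
Let $X$ and $x$ be as above and let $n\geqq0$ be an integer. Let $\mf$ and $\mf'$ be constructible complexes on $X$ with coefficients in finite fields $\Lambda$ and $\Lambda'$ of characteristics $\neq p$. Assume that
\begin{equation}\label{hyp}
\rank g^*\mf\equiv\rank g^*\mf',\qquad
\Sw_vg^*\mf\equiv\Sw_vg^*\mf'\pmod n
\end{equation}
for every curve through $x$. Then, over an open neighborhood of $x$,
\[
CC\mf\equiv CC\mf'\pmod n.
\]
\end{thm}

There is no restriction on $n$, on $p$ or on the dimension. Complexes with the same wild ramification satisfy (\ref{hyp}) with $n=0$ at every point, so Theorem \ref{main} contains the theorem of Saito and Yatagawa. The pointwise statement for $n=0$ is due to H.~Kato and Saito \cite[Theorem 1.2, Corollary 1.4]{Ka2}. It was preceded by results on Euler--Poincar\'e characteristics of Deligne and Illusie \cite{Il} and of H.~Kato \cite{Ka1}.

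Theorem \ref{main} follows from a formula valid for all sheaves trivialized by a given covering. For a $G$-torsor over $U$ and a representation $M$ of $G$, let $\mf_M$ denote the associated sheaf on $U$.

\begin{thm}\label{formula}
Assume that $k$ is algebraically closed and that $x\in X(k)$. Let $j\colon U\to X$ be an immersion and let $W\to U$ be a torsor under a finite group $G$. Then there exist an open neighborhood $X^\circ$ of $x$, curves $(g_i,v_i)_{1\leqq i\leqq s}$ through $x$ whose generic points map to $U$, and cycles $A_0,\dots,A_s$ on $T^*X^\circ$ with \emph{integer} coefficients, such that
\begin{equation}\label{eqformula}
CC(j_!\mf_M)|_{X^\circ}=\dim M\cdot A_0+\sum_{i=1}^s\Sw_{v_i}(g_i^*j_!\mf_M)\cdot A_i
\end{equation}
for every representation $M$ of $G$ over every finite field of characteristic $\neq p$.
\end{thm}

By linear algebra, the case $n=0$ of Theorem \ref{main} gives such a formula with rational coefficients. The earlier proofs divide by the order of $G$, and the new point is that no denominator is needed.

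For sheaves of small rank, a congruence already forces an equality. For example, the characteristic cycle of a sheaf of rank one is determined by the parities of its Swan conductors along curves.

\begin{cor}\label{small}
In Theorem {\rm\ref{main}}, suppose that $\mf$ and $\mf'$ are the extensions by zero of locally constant sheaves of rank $r<n$ on a subscheme $U\subset X$. Then $CC\mf=CC\mf'$ over an open neighborhood of $x$.
\end{cor}

We also settle two questions on the hypothesis of Theorem \ref{main}. The condition in \cite{SY} is an equality of dimensions of fixed parts; the corresponding congruence modulo $n\geqq1$ suffices if and only if $n$ is prime to $p(p-1)$ (Proposition \ref{fixed}). Further, one cannot restrict (\ref{hyp}) to smooth curves in $X$, or to curves of any bounded multiplicity, even for $n=0$ and sheaves of rank two on a surface (Proposition \ref{example}).

The proof of Theorem \ref{formula} has three steps. We regard a multiplicity in $CC(j_!\mf_M)$ as a virtual character of $G$ and show, by applying the index formula to nearby cycles, that it is induced from the stabilizers on an arbitrary equivariant model of $W$. We then prove an induction theorem expressing the characters that occur by Swan characters of local fields. Finally, if a subgroup has a fixed point above $x$ on every model, all its Swan characters come from curves through $x$.

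Section 1 collects the facts on characteristic cycles and conductors that we use. The curves are constructed in Section 2. The multiplicities are studied in Section 3 and the induction theorem is proved in Section 4. In Section 5 we prove the results stated above and discuss their hypotheses.

\section{Characteristic cycle and conductors}

From now on $k$ is algebraically closed, unless stated otherwise. The $k$-schemes carrying our sheaves are separated of finite type, and a \emph{coefficient field} is a finite field of characteristic $\neq p$.

Let $X$ be smooth of pure dimension $d$. The singular support $SS\mf$ of a constructible complex is a closed conical subset of $T^*X$ of pure dimension $d$ \cite{Be}. The cycle $CC\mf$ is a $\ZZ$-linear combination of its components and is additive in $\mf$. We use the following properties.

\begin{thm}\label{known}
{\rm 1. (\cite[Theorems 5.9, 5.18]{Sa})} Let $f$ be a function defined near a closed point $u$, such that the section $df$ does not meet $SS\mf$ outside $u$. Then
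\[
-\dimtot\phi_u(\mf,f)=(CC\mf,df)_{T^*X,u},
\]
where $\phi$ denotes the vanishing cycles and $\dimtot=\dim+\Sw$.

{\rm 2. (\cite[Proposition 5.17]{Sa})} The characteristic cycle commutes with smooth pull-back of relative dimension $e$, up to the sign $(-1)^e$.

{\rm 3. (\cite[Theorem 7.13]{Sa})} If $X$ is projective, $\chi_c(X,\mf)=(CC\mf,T^*_XX)_{T^*X}$.

{\rm 4. (\cite[Proposition 3.4]{SY})} Let $\mf$ and $\mf'$ have possibly different coefficient fields. If $\chi_c(Z,g^*\mf)=\chi_c(Z,g^*\mf')$ for every $g\colon Z\to X$, then $CC\mf=CC\mf'$.
\end{thm}

The characteristic cycle of a $\Ql$-sheaf is that of its reduction modulo $\ell$. Reduction preserves Euler--Poincar\'e characteristics and total dimensions of vanishing cycles, so Theorem \ref{known} also applies to classes of $\Ql$-sheaves.

The next lemma allows us to read off a multiplicity without dividing by an intersection number. The idea of adding a variable comes from Deligne's proof of integrality \cite[Theorem 5.18]{Sa}.

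\begin{lem}\label{transv}
Let $C\subset T^*X$ be a reduced closed conical subscheme of pure dimension $d$ and let $C_a$ be an irreducible component. Replace, if necessary, $X$ by $X\times\mathbf A^1$ and $C,C_a$ by their products with the zero section. Then there exist a closed point $u$ and a function $f$ near $u$ with $f(u)=0$, such that $df(u)$ is a smooth point of $C$ lying on $C_a$, at which $df$ meets $C$ transversally.
\end{lem}

\begin{proof}
Take a smooth closed point $\xi$ of $C$ on $C_a$, with image $u\in X$, and local coordinates $x_1,\dots,x_d$ at $u$. Write $\xi=\sum\xi_idx_i$. The tangent space of $T^*X$ at $\xi$ has a basis $e_i,e_i^*$ given by the coordinates of the base and of the fiber. For $f=\sum\xi_ix_i+q(x)$ with a quadratic form $q$, the tangent space of the section $df$ is the graph $L_q$ of the Hessian of $q$. We seek $q$ such that $L_q\cap T=0$, where $T=T_\xi C$.

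Let $\mathbf G_m$ act with weight $i$ on $e_i$ and weight $-i$ on $e_i^*$. This action permutes the $L_q$. Since transversality is an open condition, we may replace $T$ by the limit $T_0=\lim_{t\to0}tT$ in the Grassmannian. The weights being distinct, $T_0$ is spanned by $d$ of the basis vectors. Let $I_1,I_2,I_3$ be the sets of indices $i$ such that $T_0$ contains respectively both of $e_i,e_i^*$, neither of them, and only $e_i$. Then $|I_1|=|I_2|$. Passing to $X\times\mathbf A^1$ adds one element to $I_3$, so we may assume that $|I_3|$ is even.

Match $I_1$ with $I_2$ and divide $I_3$ into pairs. Let $q$ be the sum of $x_ix_j$ over all these pairs. Then $L_q$ is spanned by $e_i+e_j^*$ and $e_j+e_i^*$ for the pairs $\{i,j\}$ and by $e_i$ for the unpaired indices. Hence $L_q\cap T_0=0$.
\end{proof}

Let $G$ be a finite group and let $R(G)$ be its ring of virtual characters over $\overline\QQ$. We fix embeddings of $\overline\QQ$ in the fields $\Ql$, so that Brauer characters also take values in $\overline\QQ$. An element of $p$-power order is called a $p$-element. Define
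\[
\Rw(G)=\{\theta\in R(G)\mid\theta\text{ is $\QQ$-valued and vanishes outside the $p$-elements}\}.
\]
This subgroup contains the regular character $\reg_G$. The pairing
$\langle\theta,\chi\rangle=|G|^{-1}\sum_g\theta(g)\chi(g)$
on $R(G)$ is perfect. For $\theta\in\Rw(G)$ and a representation $M$ over a coefficient field, we define $\langle\theta,M\rangle$ by the same formula, using the Brauer character.

By a \emph{local field} we mean the fraction field $K$ of the henselization of a smooth $k$-curve at a closed point. Let $G_K$ be its absolute Galois group. For a continuous homomorphism $\rho\colon G_K\to G$, let $\sw_\rho\in\Rw(G)$ be the character induced from the Swan character of the image of $\rho$. It satisfies
\[
\langle\sw_\rho,M\rangle=\Sw(M\circ\rho)
\]
for representations $M$ in characteristic $\neq p$; see \cite[Chapter 19]{Se}.

\begin{lem}\label{basechange}
Let $L$ be a finite Galois extension of a local field $K$, with wild inertia subgroup $P$. Let $V$ run through the representations of $\Gal(L/K)$ in characteristic $\neq p$.

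{\rm 1.} There exist finite separable extensions $K\subset K'\subset K''$ such that, for all $V$,
\[
\dim V^P=\dim V+\Sw(V|_{K''})-p\cdot\Sw(V|_{K'}).
\]

{\rm 2.} For an Artin--Schreier extension $K'/K$ of sufficiently large conductor, we have $\Sw(V|_{K'})=\Sw V$ for all $V$.
\end{lem}

\begin{proof}
Let $K_1/K$ be a finite separable extension with permutation representation $N$. The induction formula for conductors gives
\begin{equation}\label{ind}
\Sw(V|_{K_1})=\Sw(V\otimes N)-\dim V\cdot\Sw N.
\end{equation}
Recall also that the tensor product of representations of pure slopes $a<b$ has pure slope $b$.

1. Take a tame extension $K'$ over which all the positive slopes of all $V$ are $>1$. Define $K''/K'$ of degree $p$ by the relation $t=z^p+z^{p+1}$ between uniformizers. Its different has exponent $p$, so its permutation representation $N$ has $\Sw N=p-(p-1)=1$. In particular the slopes of $N$ are $\leqq1$. Decomposing $V$ into $V^P$ and its complement, we get $\Sw(V|_{K'}\otimes N)=\dim V^P+p\Sw(V|_{K'})$. Now apply (\ref{ind}) to $K''/K'$.

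2. Here $N$ is the sum of the trivial representation and of a representation whose slope exceeds those of $V$. Thus $\Sw(V\otimes N)=\Sw V+\dim V\cdot\Sw N$.
\end{proof}

\section{Existence of good arcs}

Let $U$ be a subscheme of $X$ and let $x\in X(k)$. An \emph{arc} of $U$ is a $k$-morphism $\gamma\colon\Spec K\to U$, where $K$ is a local field. It is \emph{centered at $x$} if it extends to a morphism $\Spec\mo_K\to X$ sending the closed point to $x$. Such an arc spreads out to a curve through $x$. Given a $G$-torsor over $U$, an arc $\gamma$ defines a homomorphism $G_K\to G$ up to conjugation, hence a character $\sw_\gamma\in\Rw(G)$.

In this section $X$ is affine, $U$ is smooth and connected, and $W\to U$ is a connected $G$-torsor. A \emph{model} of $W$ is an integral projective $X$-scheme $W'$ with function field $k(W)$ over $X$, to which the action of $G$ extends. Any finite family of integral projective $X$-schemes with function field $k(W)$ is dominated by a model: take the closure of the generic point in the fiber product of all their $G$-translates.

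\begin{defn}
A subgroup $H\subset G$ is \emph{inertial at $x$} if every model of $W$ has a closed point above $x$ fixed by $H$.
\end{defn}

This condition does not change if we shrink $U$.

\begin{lem}\label{model}
There exist a model $W'$ and an affine open neighborhood $X^\circ$ of $x$ such that the stabilizer of every closed point of $W'$ above $X^\circ$ is inertial at $x$.
\end{lem}

\begin{proof}
For each subgroup that is not inertial at $x$, choose a model on which it has no fixed point above $x$. Let $W'$ dominate these models. The fixed loci of these subgroups in $W'$ have closed images in $X$ not containing $x$. Take $X^\circ$ in the complement of the images.
\end{proof}

\begin{prop}\label{arcs}
Let $H\subset G$ be inertial at $x$, let $K$ be a local field and let $\rho\colon G_K\to H$ be any continuous homomorphism. Then there exists an arc $\gamma$ of $U$ centered at $x$ such that $\sw_\gamma=\Ind_H^G\sw_\rho$.
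\end{prop}

The proof twists $W$ by $\rho$, as is done for a smooth fixed point in the theory of versal actions \cite{DR}, \cite{RV}. The passage from a rational place to rational points is an instance of a theorem of Kuhlmann on perfect large fields \cite{Ku}. We deduce it from the following form of Temkin's theorem \cite[Theorem 1.3.2]{Te}, which was introduced into the present subject in \cite{Ka2} at the suggestion of H.~Hu.

\emph{Let $F$ be a finitely generated extension of a perfect field $E$, let $\mo\supset E$ be a valuation ring of $F$ and let $t_1,\dots,t_N\in\mo$. Then there is an affine $E$-variety $Y$, with function field finite and purely inseparable over $F$, on which the $t_i$ are regular and the extension of $\mo$ is centered at a smooth point.}

\begin{proof}[Proof of Proposition {\rm\ref{arcs}}]
We may assume that $\rho$ is surjective. Embed $X$ in an affine space so that $x$ is the origin, and let $t_1,\dots,t_N$ be the coordinates.

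As $W'$ runs through the models, the fixed subschemes $(W'_x)^H$ form a filtered projective system of non-empty noetherian schemes. Its limit is non-empty, by the compactness of the constructible topologies. The limit of the $W'$ is the Riemann--Zariski space of $k(W)$ over $X$. We thus obtain an $H$-stable valuation ring of $k(W)$, centered at $x$, with trivial action of $H$ on its residue field. Compose it with a $k$-valued place of the residue field, which exists since $k$ is algebraically closed. This gives an $H$-stable valuation ring of $k(W)$ with residue field $k$. Its valuation $\nu$ satisfies $\nu(t_i)>0$.

Let $E$ be the perfect closure of $K$ and let $L/E$ be the Galois extension with group $H$ defined by $\rho$. The quotient
\[
W^\rho=(W\times_k\Spec L)/H
\]
by the diagonal action is an $E$-form of $W$ and has a morphism to $U$. The pull-back of the $G$-torsor $W$ to $W^\rho$ is induced from the $H$-torsor $W^\rho\times_E\Spec L$. Hence every $E$-point of $W^\rho$ gives a morphism $\Spec E\to U$ with monodromy $\rho$.

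Extend $\nu$ to the fraction field of $k(W)\otimes_kL$ by setting $\nu(\sum a_i\otimes l_i)=\min\nu(a_i)$ when the $l_i$ are linearly independent over $k$. The extension is trivial on $L$ and has residue field $L$. Its valuation ring is $H$-stable, and $H$ acts on the residue field by the Galois action. Therefore its restriction to the function field $F$ of $W^\rho$ has residue field $L^H=E$.

Apply Temkin's theorem to this valuation of $F$, and let $y\in Y$ be the center. The residue field of $y$ is purely inseparable over $E$. So $y$ is a smooth $E$-rational point, and $t_i(y)=0$. The inclusion $F\subset E(Y)$ defines a morphism $Y^\circ\to W^\rho$ on a dense open subscheme. Since $E$ is henselian, the implicit function theorem shows that every neighborhood of $y$ in $Y(E)$ for the valuation topology is Zariski dense. Thus there is a point of $Y^\circ(E)$ at which all the $t_i$ take values of positive valuation.

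The resulting morphism $\Spec E\to U$ factors through the local field $K^{1/p^e}$ for some $e$. It defines an arc centered at $x$ with monodromy $\rho$. The $p^e$-th power map identifies the ramification filtrations over $K^{1/p^e}$ and over $K$, and the assertion follows.
\end{proof}

\section{The multiplicities are induced from stabilizers}

Let $X$ be smooth and connected, let $j\colon U\to X$ be an immersion and let $W\to U$ be a $G$-torsor. Fix a prime $\ell\neq p$. For $\chi\in R(G)$, let $\mf_\chi$ be the associated virtual $\Ql$-sheaf on $U$.

\begin{lem}\label{pelts}
The cycle $CC(j_!\mf_\chi)$ depends only on the restriction of $\chi$ to the $p$-elements. For a representation $M$ over any coefficient field, there exists $\chi\in R(G)$ agreeing with the Brauer character of $M$ on the $p$-elements, and then $CC(j_!\mf_M)=CC(j_!\mf_\chi)$.
\end{lem}

\begin{proof}
The existence of $\chi$ is the surjectivity of the decomposition map \cite[Theorem 33]{Se}. Let $Z\to U$ be a morphism with $Z$ normal. By \cite[Lemmas 4.1, 5.3]{SY}, we have
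\[
\chi_c(Z,\mf_M)=\frac1{|G|}\sum_\sigma\Tr(\sigma,H_c^*(Z\times_UW,\QQ_\ell))\cdot s_M(\sigma),
\]
where $\sigma$ runs through the $p$-elements, the traces are integers independent of $\ell$, and $s_M(\sigma)$ is the average of the Galois conjugates of the Brauer trace of $\sigma$. Stratifying an arbitrary $X$-scheme and applying Theorem \ref{known}.4, we obtain both assertions.
\end{proof}

We need the following result of H.~Kato \cite[Proposition 5.2]{Ka2} on the nearby cycles $R\psi$.

\begin{prop}\label{kato}
Let $K$ be a local field and let $Y$ be a separated $\mo_K$-scheme of finite type with an action of a finite group $H$ over $\mo_K$. Let $j_V\colon V\to Y$ be the immersion of an $H$-stable dense open subscheme contained in the generic fiber. Let $Z$ be a separated $k$-scheme of finite type with an $H$-action and an equivariant morphism to the special fiber of $Y$. Then the alternating trace of every $(h,\tau)\in H\times G_K$ on $H_c^*(Z,R\psi j_{V!}\QQ_\ell)$ is an integer.
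\end{prop}

Let $C=\bigcup_aC_a$ be the union of the $SS(j_!\mf_\chi)$ for the irreducible characters $\chi$, and write
\[
CC(j_!\mf_\chi)=\sum_am_a(\chi)C_a\qquad(\chi\in R(G)).
\]

\begin{prop}\label{local}
Assume that $X$ is affine, that $U$ is smooth and that $W$ is connected. Let $W'$ be a model containing $W$ as a $G$-stable open subscheme, and let $G_w$ denote the stabilizer of $w\in W'(k)$. Then, for every $a$, there exists
\[
\theta_a\in\sum_{w\in W'(k)}\Ind_{G_w}^G\Rw(G_w)
\]
such that $m_a(\chi)=\langle\theta_a,\chi\rangle$ for all $\chi\in R(G)$.
\end{prop}

\begin{proof}
First, we show that it suffices to find an expression
\begin{equation}\label{goal}
m_a(\chi)=\sum_b\langle\lambda_b,\chi|_{H_b}\rangle
\end{equation}
with finitely many stabilizers $H_b$ and $\QQ$-valued $\lambda_b\in R(H_b)$. Take an integer $e$ such that $g^e$ is the $p$-part of $g$ for every $g\in G$. The Adams operation $(\Psi\chi)(g)=\chi(g^e)$ preserves virtual characters and commutes with restriction. Its adjoint $\Psi^*$ on $R(H_b)$ is given by $(\Psi^*\lambda)(\sigma)=\sum_{g^e=\sigma}\lambda(g)$, so $\Psi^*\lambda_b\in\Rw(H_b)$. Since $m_a(\chi)=m_a(\Psi\chi)$ by Lemma \ref{pelts}, we can take $\theta_a=\sum_b\Ind_{H_b}^G\Psi^*\lambda_b$.

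Taking the product of everything with $\mathbf A^1$ preserves the stabilizers and changes the sign of $m_a$. So we may assume that there are $u$ and $f$ as in Lemma \ref{transv}. After shrinking $X$ around $u$, the function $f$ is defined on $X$, and Theorem \ref{known}.1 gives
\begin{equation}\label{milnor}
m_a(\chi)=\dim(j_!\mf_\chi)_u-\dimtot R\psi_u(j_!\mf_\chi,f).
\end{equation}
The first term is $0$ or $\chi(1)$, and $\chi(1)=\langle\reg_{G_w},\chi|_{G_w}\rangle$ for any $w$. It remains to express the second term in the form (\ref{goal}). We may assume that $f$ is not constant on $U$, since the term is otherwise zero.

\smallskip
\emph{A virtual sheaf computing the total dimension.}
Let $K$ be the local field of $\mathbf A^1$ at $0$; a subscript $0$ will denote the fiber of $f$ at $0$. Let $\mn$ be the complex of nearby cycles on $W'_0$ of the extension by zero of the constant sheaf $\Ql$ on $W$. For a subgroup $H\subset G$, let $q_H\colon W'\to W'/H$ be the quotient map. For a representation $\chi$ of $H$, the complex
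\[
\mn_H(\chi)=(q_{H*}\mn\otimes\chi)^H
\]
on $(W'/H)_0$ is the complex of nearby cycles of the sheaf on $W/H$ associated with $\chi$, extended by zero.

The wild inertia subgroup of $G_K$ acts on the cohomology sheaves of $\mn$ through a finite quotient. Choose a finite quotient $\Gamma$ of $G_K$ such that this action factors through the wild inertia subgroup $P\subset\Gamma$. Let $\omega$ run through representatives of the $\Gamma$-orbits of irreducible representations of $P$. Since $\Gamma/P$ is cyclic, $\omega$ extends to its stabilizer. Inducing the extension, we get a representation $V_\omega$ of $\Gamma$ whose restriction to $P$ is the sum of the orbit of $\omega$. Put $c_\omega=\dimtot V_\omega\in\ZZ$.

The total dimension depends only on the restriction to the wild inertia subgroup. Hence, for a representation $V$ of $G_K$ on which this subgroup acts through $P$, we have
\begin{equation}\label{dt}
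\dimtot V=\sum_\omega c_\omega\dim\Hom_P(\omega,V)=\frac1{|\Gamma|}\sum_{\tau\in P}\beta(\tau)\Tr(\tau,V),
\end{equation}
where $\beta$ is the sum of the regular character and the Swan character of $\Gamma$. Define a class in the Grothendieck group of $\Ql$-sheaves on $(W'/H)_0$ by
\[
T_H(\chi)=\sum_i(-1)^i\sum_\omega c_\omega\bigl[\Hom_P(\omega,\mathcal H^i\mn_H(\chi))\bigr],
\]
and extend the definition to $R(H)$ by linearity. For any morphism $Z'\to(W'/H)_0$, put $Z''=Z'\times_{W'/H}W'$. By (\ref{dt}), we have
\begin{align}\label{chiT}
\chi_c(Z',T_H(\chi))&=\dimtot H_c^*(Z',\mn_H(\chi))\\
&=\frac1{|H||\Gamma|}\sum_{h\in H,\,\tau\in P}\chi(h)\beta(\tau)\Tr((h,\tau),H_c^*(Z'',\mn)).\notag
\end{align}
The left hand side is an integer. So are the $\beta(\tau)$ and, by Proposition \ref{kato}, the traces. Therefore (\ref{chiT}) is unchanged when $\chi$ is replaced by a conjugate under $\Gal(\overline\QQ/\QQ)$.

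\smallskip
\emph{Application of the index formula.}
Let $Z$ be the fiber of the projective morphism $W'/G\to X$ at $u$, and take a closed immersion $i\colon Z\to\mathbf P$ into a projective space. Write $CC(i_*T_G(\chi)|_Z)=\sum_bn_b(\chi)D_b$, where the $D_b$ are the finitely many irreducible conical subsets occurring for some irreducible $\chi$. By the proper base change theorem, (\ref{chiT}) and Theorem \ref{known}.3,
\begin{equation}\label{index}
\dimtot R\psi_u(j_!\mf_\chi,f)=\chi_c(Z,T_G(\chi))=\sum_bn_b(\chi)\cdot(D_b,T^*_{\mathbf P}\mathbf P)_{T^*\mathbf P}.
\end{equation}
The intersection numbers are integers independent of $\chi$. Thus it suffices to express each $n_b$ in the form (\ref{goal}).

Take a closed point $z\in Z$ in the image of $D_b$ and a point $w\in W'$ above it, and put $H=G_w$. The morphism $W'/H\to W'/G$ is \'etale at the image $z_1$ of $w$. Since \'etale morphisms lift locally along closed immersions, an open neighborhood $Z_1$ of $z_1$ in the inverse image of $Z$ is of the form $Z\times_{\mathbf P}Y$, with $Y\to\mathbf P$ \'etale. We choose $Z_1$ inside the \'etale locus of $W'/H\to W'/G$. Nearby cycles commute with \'etale pull-back, so the pull-back of $T_G(\chi)$ to $Z_1$ is $T_H(\chi|_H)|_{Z_1}$.

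Let $i_1\colon Z_1\to Y$ be the closed immersion. Choose a component $D$ of the inverse image of $D_b$ in $T^*Y$, which is non-empty. The multiplicity of $D$ in $CC(i_{1*}T_H(\chi_1)|_{Z_1})$ is a $\ZZ$-valued linear form in $\chi_1\in R(H)$. Hence it equals $\langle\lambda,\chi_1\rangle$ for some $\lambda\in R(H)$. By the invariance of (\ref{chiT}) and Theorem \ref{known}.4, this form is Galois invariant, so $\lambda$ is $\QQ$-valued. By Theorem \ref{known}.2, we have $n_b(\chi)=\langle\lambda,\chi|_H\rangle$, as required.
\end{proof}

\section{Swan characters and induction}

For a finite group $G$, let $S(G)\subset\Rw(G)$ be the subgroup generated by $\reg_G$ and by the characters $\sw_\rho$, for all local fields $K$ and all continuous homomorphisms $\rho\colon G_K\to G$. For a subgroup $H$, we have $\Ind_H^GS(H)\subset S(G)$.

\begin{thm}\label{induction}
Let $G$ be a finite group.

{\rm 1.} We have $S(G)=\Rw(G)$.

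{\rm 2.} After inverting $p(p-1)$, the module $\Rw(G)$ is generated by the characters $\Ind_{\langle\sigma\rangle}^G1$ for the $p$-elements $\sigma$.
\end{thm}

We begin with $p$-groups. The maximal pro-$p$ quotient of $G_K$ is free of infinite rank. Hence every finite $p$-group is a quotient of $G_K$, and homomorphisms from $G_K$ lift along surjections of $p$-groups.

\begin{lem}\label{perm}
{\rm 1.} For a $p$-subgroup $H\subset G$, we have $\Ind_H^G1\in S(G)$.

{\rm 2.} If $G$ is a $p$-group and $Z$ is a central subgroup of order $p$, the inflation maps $S(G/Z)$ into $S(G)$.
\end{lem}

\begin{proof}
1. Realize $H$ as a quotient of $G_K$. Lemma \ref{basechange}.1 shows that the trivial character lies in $S(H)$.

2. The inflation of $\reg_{G/Z}$ is $\Ind_Z^G1$. Given $\bar\rho\colon G_K\to G/Z$, take a lifting $\rho\colon G_K\to G$ and a character $\eta\colon G_K\to Z$ whose Swan conductor $c$ exceeds all the slopes of $\rho$. Let $V$ be an irreducible representation of $G$. If $Z$ acts trivially, then $V\circ(\rho\eta)=V\circ\bar\rho$. Otherwise $V\circ(\rho\eta)$ has pure slope $c$. Hence the inflation of $\sw_{\bar\rho}$ equals
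\[
\sw_{\rho\eta}-c\,(\reg_G-\Ind_Z^G1),
\]
which lies in $S(G)$ by 1.
\end{proof}

The group theoretic reduction in the next proof is Roquette's \cite{Ro}. The action of the quaternion group on an elliptic curve is the one used by Serre in \cite{Se2}.

\begin{lem}\label{pgroup}
If $G$ is a $p$-group, then $S(G)=\Rw(G)$.
\end{lem}

\begin{proof}
We argue by induction on $|G|$, the trivial group being clear. The group $\Rw(G)$ is generated by the sums $\Sigma_V$ of the distinct Galois conjugates of the character of an irreducible representation $V$. By Lemma \ref{perm}.2, we may assume that $V$ is faithful. Then the center of $G$ is cyclic. Let $Z$ be its subgroup of order $p$.

Suppose that $G$ has a normal subgroup $E\cong(\ZZ/p)^2$. Then $E=Z\times A$ for some $A$, and the centralizer $H$ of $E$ has index $p$. The group $G/H$ permutes transitively the $p$ characters of $E$ extending the character by which $Z$ acts on $V$. Exactly one of them is trivial on $A$. Hence $V=\Ind_H^GV^A$. Since $V\mapsto V^A$ commutes with Galois conjugation, we get $\Sigma_V=\Ind_H^G\Sigma_{V^A}\in S(G)$.

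Otherwise $G$ is cyclic, or $p=2$ and $G$ is dihedral, semi-dihedral or generalized quaternion \cite[Chapter 5, Theorem 4.10]{Go}. In the cyclic case, $\Sigma_V=\reg_G-\Ind_Z^G1$. In the other cases, the irreducible representations non-trivial on $Z$ are induced from the faithful characters of a cyclic subgroup of index $2$. They have dimension $2$ and are Galois conjugate, so
\[
\Sigma_V=\tfrac12(\reg_G-\Ind_Z^G1).
\]
If $G$ has a non-central involution $s$, then $s$ has eigenvalues $1,-1$ on each of them. Thus $\Sigma_V=\Ind_{\langle s\rangle}^G1-\Ind_{\langle s\rangle Z}^G1$, and Lemma \ref{perm}.1 applies.

There remains the generalized quaternion group. Here $\Sigma_V$ is induced from the irreducible character $\varphi$ of degree $2$ of a quaternion subgroup of order $8$, so we may assume $|G|=8$. We know that $S(G)$ contains $2\varphi$ and, by Lemma \ref{perm}.2, the characters of degree $1$. The group $G$ acts on the supersingular elliptic curve $y^2+y=x^3$, fixing the origin. The isogeny $\sigma-1$ is purely inseparable, of degree $2$ if $\sigma$ has order $4$ and of degree $4$ if $\sigma=-1$. Hence the Swan character at the origin takes the values $-1$ and $-3$ at these elements and $9$ at the identity. It contains $\varphi$ with multiplicity $(18+6)/8=3$. Therefore $3\varphi\in S(G)$, and $\varphi\in S(G)$.
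\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{induction}}]
It suffices to prove the assertions after localization at each prime.

Let $P$ be a $p$-Sylow subgroup and put $\alpha=\Ind_P^G1$. For $\theta\in\Rw(G)$, we have $\alpha\theta=\Ind_P^G(\theta|_P)\in S(G)$ by Lemma \ref{pgroup}. The eigenvalues of the multiplication by $\alpha$ on $\Rw(G)$ are values of $\alpha$ at $p$-elements, and these are congruent to $[G:P]$ modulo $p$. So the index of $S(G)$ in $\Rw(G)$ is finite and prime to $p$.

Let $q\neq p$ be a prime, with valuation $v_q$, and let $\sigma$ be an element of order $p^e$. Let $Q$ be a $q$-Sylow subgroup of the normalizer $N$ of $\langle\sigma\rangle$, and let $Q_0$ be the centralizer of $\sigma$ in $Q$. For $\theta\in\Rw(G)$, the trace of $\sigma$ on the $Q_0$-fixed part of the virtual representation $\theta$ is
\[
\frac1{|Q_0|}\sum_{g\in Q_0}\theta(\sigma g)=\frac{\theta(\sigma)}{|Q_0|}.
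\]
Hence $|Q_0|$ divides $\theta(\sigma)$. We will construct $\eta_\sigma\in S(G)$, supported on the conjugates of $\langle\sigma\rangle$, such that
\begin{equation}\label{eta}
v_q(\eta_\sigma(\sigma))=v_q(|Q_0|).
\end{equation}
These elements generate $\Rw(G)\otimes\ZZ_{(q)}$. Indeed, given $\theta\neq0$ in this module, take $\sigma$ of maximal order in its support. Subtracting a $\ZZ_{(q)}$-multiple of $\eta_\sigma$ removes from the support all generators of conjugates of $\langle\sigma\rangle$, and otherwise changes $\theta$ only at elements of smaller order. This process terminates.

The group $Q/Q_0$ embeds in $(\ZZ/p^e)^\times$, so it is cyclic of order $d$ dividing $p-1$. If $d=1$, take $\eta_\sigma=\Ind_{\langle\sigma\rangle}^G1$, whose value at $\sigma$ is $|N|/p^e$. This case always occurs if $q\nmid p-1$, which proves 2.

Assume $d>1$. Let $B\subset Q$ be a cyclic subgroup mapping onto $Q/Q_0$, of order $m$, and put $H=\langle\sigma\rangle\rtimes B$. Identify $B$ with $\mu_m(k)$ and $\langle\sigma\rangle$ with the group of Witt vectors $W_e(\mathbf F_p)$. Then $\zeta\in B$ acts by the Teichm\"uller lifting $[\zeta^r]$, for an integer $r>0$ that we may choose prime to $p$. We have $\gcd(r,m)=m/d$, and so $v_q(r)=v_q(m/d)$ since $d>1$.

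Let $t$ be a uniformizer of a local field $K$. The equations
\[
z^m=t,\qquad Fy-y=[z^{-r}],
\]
where $y$ is a Witt vector of length $e$ and $F$ is the Frobenius, define a Galois extension with group $H$. The action is given by $\sigma(z,y)=(z,y+1)$ and $\zeta(z,y)=(\zeta z,[\zeta^{-r}]y)$. Its first positive lower ramification break is $r$, so its Swan character takes the value $-r$ at the generators of $\langle\sigma\rangle$. Let $\eta_\sigma$ be the induction of this character to $G$. Then $\eta_\sigma(\sigma)=-r|N|/|H|$ has valuation $v_q(m/d)+v_q(|Q|)-v_q(m)=v_q(|Q_0|)$. This proves (\ref{eta}).
\end{proof}

\section{Congruent conductors}

\begin{proof}[Proof of Theorem {\rm\ref{formula}}]
We may assume that $X$ is affine and connected and that $U$ is reduced. By the additivity of $CC$ and noetherian induction, it suffices to prove the theorem for some non-empty open subscheme of $U$. Thus we may assume that $U$ is smooth and connected. Replacing $W$ by a component and $G$ by its stabilizer, we may assume that $W$ is connected. We may also assume that $x$ lies in the closure of $U$.

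Take $W'$ and $X^\circ$ as in Lemma \ref{model}. Shrink $U$ so that $U\subset X^\circ$ and $W$ is an open subscheme of $W'$. By Proposition \ref{local} applied over $X^\circ$ and by Lemma \ref{pelts}, we have
\[
CC(j_!\mf_M)|_{X^\circ}=\sum_a\langle\theta_a,M\rangle C_a
\]
for all $M$, where each $\theta_a$ is a sum of elements of $\Ind_H^G\Rw(H)$ for subgroups $H$ inertial at $x$. By Theorem \ref{induction}.1 and Proposition \ref{arcs}, there are arcs $\gamma_1,\dots,\gamma_s$ of $U$ centered at $x$ and integers $n_{ai}$ such that
\[
\theta_a=n_{a0}\reg_G+\sum_{i=1}^sn_{ai}\sw_{\gamma_i}.
\]
Spread the arcs out to curves through $x$ and put $A_i=\sum_an_{ai}C_a$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The singular support commutes with extension of the base field \cite[Theorem 1.4]{Be}. So does the characteristic cycle for extensions of perfect fields, by the Milnor formula. Hence we may assume that $k=\Omega$ and that $X$ is affine.

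Stratify $X$ by connected subschemes $U$ on which all the cohomology sheaves of $\mf$ and $\mf'$ are locally constant. By additivity, it suffices to compare $j_!j^*\mf$ and $j_!j^*\mf'$ for each stratum $j\colon U\to X$ whose closure contains $x$. Some curve through $x$ has its generic point in $U$, so the ranks of $j^*\mf$ and $j^*\mf'$ are congruent. Apply Theorem \ref{formula} to a torsor over $U$ trivializing all the cohomology sheaves, and take the alternating sum of (\ref{eqformula}). By (\ref{hyp}), the coefficients of each $A_i$ for $\mf$ and for $\mf'$ are congruent modulo $n$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{small}}]
We may assume $k=\Omega$. Let $\Spec K\to U$ be an arc centered at $x$, and let $V$ and $V'$ be the corresponding representations of a finite quotient $\Gal(L/K)$ of $G_K$. Every finite extension of $K$ defines another arc centered at $x$. For a $p$-subgroup $H$, Lemma \ref{basechange}.1 applied to $L/L^H$ gives $\dim V^H\equiv\dim V'^H\pmod n$. Both numbers lie between $0$ and $r<n$, so they are equal. Taking for $H$ the higher ramification subgroups, we get $\Sw V=\Sw V'$. Thus (\ref{hyp}) holds with $n=0$.
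\end{proof}

We write $\ml(f)$ for the Artin--Schreier sheaf of a function $f$, with respect to a fixed non-trivial character $\mathbf F_p\to\Lambda^\times$. The sheaves $\ml(1/t)^{\oplus n}$ and $\Lambda^{\oplus n}$ on $\mathbf G_m\subset\mathbf A^1$ show that the bound $r<n$ in Corollary \ref{small} is sharp.

The global form of Theorem \ref{main} is an equivalence.

\begin{cor}\label{global}
Let $\mf$ and $\mf'$ be constructible complexes, with possibly different coefficient fields, on a separated $k$-scheme $X$ of finite type. For $n\geqq0$, the following conditions are equivalent.

{\rm(1)} Along every arc of $X$, the ranks and the Swan conductors of $\mf$ and $\mf'$ are congruent modulo $n$.

{\rm(2)} For every $h\colon Z\to X$ and every immersion $i$ of $Z$ into a smooth scheme, $CC(i_!h^*\mf)\equiv CC(i_!h^*\mf')\pmod n$.

{\rm(3)} For every $h\colon Z\to X$, we have $\chi_c(Z,h^*\mf)\equiv\chi_c(Z,h^*\mf')\pmod n$.

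\noindent These conditions are preserved by $Rf_!$ for every $f\colon X\to Y$.
\end{cor}

\begin{proof}
The condition (1) is preserved by $h^*$ and $i_!$, so it implies (2) by Theorem \ref{main}. To deduce (3) from (2), cut $Z$ into affine pieces, embed them in projective spaces and apply Theorem \ref{known}.3. The condition (3) is preserved by $Rf_!$, by the proper base change theorem.

Assume (3). Taking points for $Z$, we see that the ranks are congruent. Spread an arc $\Spec K\to X$ out to $C\to X$, where $C$ is open in a proper smooth curve $\overline C$, the cohomology sheaves are locally constant on $C$, and $K$ is the local field at a point $v\notin C$. Let $K'/K$ be separable of degree $e$. By approximation, there is a finite morphism of degree $e$ from a proper smooth curve to $\overline C$, inducing $K'$ at $v$ and totally split at the other points outside $C$. Let $Z$ be the inverse image of $C$. The Grothendieck--Ogg--Shafarevich formula gives
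\[
\chi_c(Z,\mf)-e\chi_c(C,\mf)=\rank\mf\cdot(\chi_c(Z)-e\chi_c(C))+e\Sw(\mf|_K)-\Sw(\mf|_{K'}),
\]
and the same holds for $\mf'$. Put $\delta=\Sw(\mf|_K)-\Sw(\mf'|_K)$. Taking $K'$ as in Lemma \ref{basechange}.2, we get $(p-1)\delta\equiv0\pmod n$. Next, let $L/K$ be a finite Galois extension trivializing the sheaves, and let $K'$ be the fixed field of a complement of the wild inertia subgroup. Then $e$ is a power of $p$ and the Swan conductors over $K'$ vanish, so $e\delta\equiv0\pmod n$. Hence $\delta\equiv0\pmod n$.
\end{proof}

We compare (\ref{hyp}) with a congruence for fixed parts. Let $\mg$ and $\mg'$ be locally constant sheaves on a subscheme $j\colon U\to X$ of a smooth scheme. Consider the following condition.

\begin{itemize}
\item[(F$_n$)] For every arc $\gamma\colon\Spec K\to U$ centered at $x$ and every element $\sigma$ of the wild inertia subgroup of $G_K$, we have $\dim(\gamma^*\mg)^\sigma\equiv\dim(\gamma^*\mg')^\sigma\pmod n$.
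\end{itemize}

It holds if the equalities in \cite[Definition 5.1]{SY} hold modulo $n$. The counterexamples in the following proof satisfy this latter condition as well.

\begin{prop}\label{fixed}
Let $n\geqq1$. The condition {\rm(F$_n$)} implies $CC(j_!\mg)\equiv CC(j_!\mg')\pmod n$ near $x$, for all $X,x,U,\mg,\mg'$, if and only if $n$ is prime to $p(p-1)$.
\end{prop}

\begin{proof}
Assume that $n$ is prime to $p(p-1)$. We have $\langle\Ind_{\langle\sigma\rangle}^G1,M\rangle=\dim M^\sigma$. Hence Theorem \ref{induction}.2, applied to the monodromy group of an arc, shows that (F$_n$) implies (\ref{hyp}).

Conversely, let $q$ be a prime dividing $n$ and $p(p-1)$. Take $U=\mathbf G_m\subset\mathbf A^1$ and $x=0$. If $q\mid p-1$, let $\mg_1$ be the direct image of $\ml(1/z)$ by $t=z^q$. It has rank $q$ and Swan conductor $1$ at $0$. The wild inertia subgroup acts on it through $\ZZ/p$, by non-trivial characters. If $q=p$, choose $c\in k$ outside $\mathbf F_p$ and put
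\[
\mg_1=\ml(1/t)\oplus\bigoplus_{a\in\mathbf F_p}\ml((c+a)/t).
\]
It has rank and Swan conductor $p+1$. Its monodromy group is $(\ZZ/p)^2$, and the fixed part of each non-trivial element is a line.

In both cases, $\dim\mg_1^\sigma\equiv\rank\mg_1$ and $\Sw_0\mg_1\equiv1$ modulo $q$. Let $\mg=\mg_1^{\oplus n/q}$ and let $\mg'$ be constant of the same rank. Then (F$_n$) holds. The multiplicities of the fiber $T_0^*\mathbf A^1$ differ by $\Sw_0\mg$, which is not divisible by $n$.
\end{proof}

Following Deligne, one often studies the ramification on a surface by restriction to the smooth curves on it; see \cite{Zh}. One might hope to use only such curves in Theorem \ref{main}, or at least to bound the multiplicities of the curves in Theorem \ref{formula} independently of the torsor. This is impossible. Here the \emph{multiplicity} of an arc centered at $x$ is the valuation of the ideal of $\mo_K$ generated by the maximal ideal of $x$.

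\begin{prop}\label{example}
Let $N\geqq1$, let $j\colon U=\mathbf G_m^2\to\mathbf P^2$ be the standard immersion and let $o\in\mathbf A^2$ be the origin. There exist locally constant sheaves $\mg$ and $\mg'$ of rank $2$ on $U$ with the following properties.

{\rm(1)} The sheaves $j_!\mg$ and $j_!\mg'$ are \'etale locally isomorphic outside $o$.

{\rm(2)} We have $\gamma^*\mg\cong\gamma^*\mg'$ for every arc $\gamma$ of $U$ centered at $o$ of multiplicity $\leqq N$.

{\rm(3)} We have $CC(j_!\mg)-CC(j_!\mg')=[T^*_o\mathbf P^2]$.
\end{prop}

\begin{proof}
Let $s,t$ be the coordinates of $\mathbf A^2$. Put $f_1=s^N/t^{N+1}$, $f_2=t/s$ and
\[
\mg=\ml(f_1+f_2)\oplus\Lambda,\qquad\mg'=\ml(f_1)\oplus\ml(f_2).
\]
These sheaves become isomorphic wherever one of the $\ml(f_i)$ becomes trivial. On $\mathbf P^2$, the only pole of $f_1$ is the line $t=0$ and the only pole of $f_2$ is the line $s=0$. This proves (1).

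Let $a,b>0$ be the valuations of $s,t$ along an arc centered at $o$. If both $f_i$ have poles, then $a\geqq b+1$ and $Na<(N+1)b$, so that $\min(a,b)=b>N$. This proves (2).

By (1), the difference in (3) is a multiple of $[T^*_o\mathbf P^2]$. By Theorem \ref{known}.3, the coefficient is $\chi_c(U,\mg)-\chi_c(U,\mg')$. We have $[\mg]-[\mg']=([\ml(f_1)]-1)([\ml(f_2)]-1)$, and $(f_1,f_2)$ is an automorphism of the torus $U$. By the K\"unneth formula, the coefficient is $(\chi_c(\mathbf G_m,\ml(t))-\chi_c(\mathbf G_m))^2=1$.
\end{proof}

In this example the conductors grow with $N$. The construction in Section 2 is not effective, and we do not know whether the multiplicities of the curves needed can be bounded in terms of the rank and of a bound on the conductors alone.

\end{document}
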